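\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title{Frankl's conjecture on antichains of even diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milner's theorem states that an antichain $\cF\subseteq\cP([n])$ in which any two sets have a union of size at most $d<n$ has at most $\binom{n}{\lfloor d/2\rfloor}$ members. Frankl conjectured that it suffices to bound the symmetric differences instead of the unions, and he proved this when $n$ is at least quadratic in $d$. We prove the conjecture for every even $d<n$, provided only that $n$ exceeds an absolute constant, and we determine the extremal families. More generally, if $n$ is large and two antichains $\cF,\cG$ satisfy $|A\triangle B|\le d<n$ for all $A\in\cF$ and $B\in\cG$, then $|\cF||\cG|\le\binom{n}{d/2}^2$.
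\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and call the family $[n]^{(k)}$ of all $k$-subsets of $[n]$ a \emph{layer}. A family $\cF\subseteq\cP([n])$ is an \emph{antichain} if none of its members contains another. It is \emph{$d$-union} if $|A\cup B|\le d$ for all $A,B\in\cF$, and its \emph{diameter} is the largest value of $|A\triangle B|$ with $A,B\in\cF$.

One of the first applications of Katona's theorem on shadows of intersecting families~\cite{Ka} was the following extension of Sperner's theorem, due to Milner.

\begin{theorem}[\cite{Mi}]\label{thm:Milner}
If $d<n$ and $\cF\subseteq\cP([n])$ is a $d$-union antichain, then $|\cF|\le\binom{n}{\lfloor d/2\rfloor}$.
\end{theorem}

This result has been refined in several directions. Sales and Sch\"ulke~\cite{SS} bounded the minimum degree of such antichains by means of a local version of Katona's theorem, and Li and Wu~\cite{LW} recently extended Theorem~\ref{thm:Milner} to families without long chains.

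Without the antichain condition, the largest $d$-union families were found by Katona~\cite{Ka}. Kleitman~\cite{Kl} showed that the same bound holds for all families of diameter at most $d$. Frankl conjectured that Theorem~\ref{thm:Milner} can be strengthened in the same way.

\begin{conj}[\cite{Fr}]\label{conj}
If $d<n$ and $\cF\subseteq\cP([n])$ is an antichain of diameter at most $d$, then $|\cF|\le\binom{n}{\lfloor d/2\rfloor}$.
\end{conj}

The difficulty is that each of the standard operations destroys one of the hypotheses: compressions create comparable pairs, and passing to shadows increases the diameter. Writing $r=\lfloor d/2\rfloor$, Frankl~\cite{Fr} proved the conjecture for $n\ge 6(r+1)^2$. The polynomial method gives bounds that are sums of several binomial coefficients~\cite{NP,XY}. For the stronger assumption that $|A\setminus B|\le r$ for all $A,B\in\cF$, see~\cite{GXZ}. We prove the conjecture for even $d$ in all but finitely many cases.

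\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following holds for all $n\ge n_0$ and $1\le r<n/2$. Every antichain $\cF\subseteq\cP([n])$ of diameter at most $2r$ satisfies $|\cF|\le\binom nr$, with equality only for $\cF=[n]^{(r)}$ and $\cF=[n]^{(n-r)}$.
\end{theorem}

We also obtain a version for two families. Call $\cF$ and $\cG$ \emph{$d$-close} if $|A\triangle B|\le d$ for all $A\in\cF$ and $B\in\cG$. For real $x$, we define $\binom nx$ by means of the Gamma function.

\begin{theorem}\label{thm:cross}
There is an $n_0$ such that for all integers $n\ge n_0$ and $0\le d<n$, any two $d$-close antichains $\cF,\cG\subseteq\cP([n])$ satisfy
\[
|\cF||\cG|\le\binom{n}{d/2}^2.
\]
\end{theorem}

For $d=2r+1$ this bounds an antichain of diameter $d$ only by $\binom{n}{r+1/2}$, so we do not settle the odd case of Conjecture~\ref{conj}.

Both theorems come from a statement that is better suited to induction. It measures the size of an antichain on the following scale.

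\begin{dfn}
The \emph{radius} $x(\cF)$ of a nonempty antichain $\cF\subseteq\cP([n])$ is the unique real $x\in[0,n/2]$ with $|\cF|=\binom nx$. Its \emph{gap} is $y(\cF)=n/2-x(\cF)$.
\end{dfn}

\begin{theorem}\label{thm:general}
There is a $t_0$ such that for all integers $n\ge t\ge t_0$, any two nonempty $(n-t)$-close antichains $\cF,\cG\subseteq\cP([n])$ satisfy
\[
y(\cF)^2+y(\cG)^2\ge t^2/2.
\]
If equality holds with $\cF=\cG$ and $|\cF|\ge2$, then $\cF$ is a layer.
\end{theorem}

As in~\cite{SS}, we compare links with opposite restrictions. Let
\[
\cF(i)=\{A\setminus\{i\}: i\in A\in\cF\},\qquad \cF(\bar i)=\{A\in\cF: i\notin A\},\qquad \cF(i,\bar j)=\cF(i)(\bar j).
\]
These are regarded as families on $n-1$, $n-1$ and $n-2$ points, respectively. If $\cF$ and $\cG$ are $d$-close, then $\cF(i)$ and $\cG(\bar i)$ are $(d-1)$-close, and $\cF(i,\bar j)$ and $\cG(j,\bar i)$ are $(d-2)$-close. Both operations preserve the antichain property and the value of $t=n-d$. The task is to choose $i$ and $j$ so that the new families are still large.

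\section{Tools}\label{sec:tools}

In this section $n$ is sufficiently large and $\cF\subseteq\cP([n])$ is a single nonempty antichain. No assumption is made on its diameter. We put $N=|\cF|$, $x=x(\cF)$ and $y=y(\cF)$. Let $\bA$ be a uniformly random member of $\cF$, let $h=|\bA|$, and let $h_0$ be an integer median of $h$. The quantities
\[
\sigma=\EE|h-h_0|\qquad\text{and}\qquad D=D(\cF)=\EE\log\binom nh-\log N
\]
measure how far $\cF$ is from being a layer. Logarithms are natural, and $\avg$ denotes the average over ordered pairs $i\ne j$ in $[n]$.

By the product formula for the Gamma function, for $0\le s\le n^2/4$ we have
\[
\ell_n(s):=\log\binom{n}{n/2-\sqrt s}=\log\binom{n}{n/2}+\sum_{j\ge1}\log\Bigl(1-\frac{s}{(n/2+j)^2}\Bigr).
\]
Hence $\ell_n$ is concave and $1/n\le-\ell_n'\le1$. For $s\le n^2/16$ we also get
\begin{equation}\label{eq:ell}
-\ell_n'(s)=\frac2n\Bigl(1+O\Bigl(\frac1n+\frac{s}{n^2}\Bigr)\Bigr)\qquad\text{and}\qquad\ell_n''(s)=O(n^{-3}).
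\end{equation}
Similarly, $\log\binom nv$ is concave in $v$, and for $-1<v\le n/2$,
\begin{equation}\label{eq:logder}
\frac{d}{dv}\log\binom nv=\sum_{j\ge1}\Bigl(\frac1{v+j}-\frac1{n-v+j}\Bigr)\ge\log\frac{n-v+1}{v+1}.
\end{equation}
For $v\ge-3/4$, this derivative is $O(\log n)$ and the second derivative is $O(1/(v+1))$.

The first lemma sharpens Pascal's rule away from the middle layer.

\begin{lemma}\label{lem:convex}
Let $4\sqrt n\log n\le t\le n$ and suppose that $x\le n/2-t/4$. Put $\delta=t/(10n)$ and $g(\alpha)=\delta\alpha(1-\alpha)/2$. Then for all $\alpha\in[0,1]$,
\[
\binom{n-1}{x-\alpha}+\binom{n-1}{x-1+\alpha+g(\alpha)}\le\binom nx.
\]
\end{lemma}

\begin{proof}
Let $f(v)=\binom{n-1}{v}$ and $u=f'/f$. On $(-1,x]$ we have $u\ge2\delta$ by~\eqref{eq:logder}. We claim that $f''/f'=u+u'/u\ge\delta$ there. For $v\ge0$ it suffices to see that $u^2\ge2|u'|$. This follows from $u\ge\frac13\log n$ if $v\le\sqrt n$, from $u\ge1$ if $\sqrt n\le v\le n/4$, and from $u\ge2\delta$ if $v\ge n/4$. For $v<0$ we have $u=(v+1)^{-1}+\log n+O(1)$ and $u'=-(v+1)^{-2}+O(1)$, so $u^2+u'\ge u$.

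Thus $f(v)$ is an increasing convex function of $e^{\delta v}$ on $[x-1,x]$. This interval contains both $x-\alpha$ and $x-1+\alpha+g(\alpha)$, and $f(x)+f(x-1)=\binom nx$. It is therefore enough to show that $e^{\delta(1-\alpha)}+e^{\delta(\alpha+g(\alpha))}\le e^\delta+1$. Indeed,
\[
e^{\delta(\alpha+g(\alpha))}-e^{\delta\alpha}\le\delta^2\alpha(1-\alpha)\le(e^{\delta\alpha}-1)(e^{\delta(1-\alpha)}-1).\qedhere
\]
\end{proof}

Next we need a weighted LYM inequality with a stability term. For equal weights, a stronger inequality was proved by Bey~\cite{Be}. Given $w_1,\dots,w_n>0$, let $w^A=\prod_{i\in A}w_i$ and $e_j(w)=\sum_{|A|=j}w^A$, and put $\mu(A)=w^A/e_{|A|}(w)$. Note that $\mu$ is a probability measure on each layer.

\begin{lemma}\label{lem:LYM}
The numbers $m_j=\mu(\cF\cap[n]^{(j)})$ satisfy
\[
\sum_jm_j+\frac1n\sum_{i<j}(j-i)m_im_j\le1.
\]
\end{lemma}

\begin{proof}
Let $\cU_j$ consist of the $j$-sets that contain a member of $\cF$. Its upper shadow is $\cV_{j+1}=\cU_{j+1}\setminus\cF$. We first show that
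\begin{equation}\label{eq:local}
\mu(\cV_{j+1})-\mu(\cU_j)\ge\frac1n\,\mu(\cU_j)\bigl(1-\mu(\cV_{j+1})\bigr).
\end{equation}
Draw a $j$-set $X$ and a $(j+1)$-set $X'$ independently according to $\mu$. Condition on $I=X\cap X'$ and $J=X\triangle X'$, and let $|J|=2k+1$. Then $(X\setminus I,X'\setminus I)$ is a uniformly random partition of $J$ into a $k$-set and a $(k+1)$-set. Generate it by cutting a random cyclic ordering of $J$ into two arcs at a random position, and condition on the cyclic ordering as well.

Suppose that $a$ of the $2k+1$ positions give $X\in\cU_j$ and that $b$ of them give $X'\in\cV_{j+1}$. If $0<a<2k+1$, then $b\ge a+1$. Otherwise $b\ge a$, and no position gives both $X\in\cU_j$ and $X'\notin\cV_{j+1}$. In either case, $(b-a)/(2k+1)$ is at least $1/n$ times the conditional probability that $X\in\cU_j$ and $X'\notin\cV_{j+1}$. Taking expectations gives~\eqref{eq:local}.

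We have $\mu(\cU_{j+1})=\mu(\cV_{j+1})+m_{j+1}$, and the right side of~\eqref{eq:local} is nonnegative. Hence $\mu(\cU_j)\ge\sum_{i\le j}m_i$ and $1-\mu(\cV_{j+1})\ge\sum_{i>j}m_i$. Insert these bounds into the right side of~\eqref{eq:local} and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:defect}
For all positive weights,
\begin{equation}\label{eq:S}
-\EE\log\mu(\bA)-\log N\ge\frac{\sigma}{12n}.
\end{equation}
In particular, $D\ge\sigma/(12n)$. If $D\le n^{-20}$, then $|\cF\triangle[n]^{(h_0)}|=O(nD)\binom n{h_0}$. Thus $D=0$ if and only if $\cF$ is a layer.
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:S} equals $S_1+S_2$, where
\[
S_1=\EE\bigl[N\mu(\bA)-1-\log(N\mu(\bA))\bigr]\qquad\text{and}\qquad S_2=1-\sum_jm_j.
\]
Call $A\in\cF$ \emph{light} if $N\mu(A)<1/2$. The expression in brackets is nonnegative, and it exceeds $1/6$ for light sets. So $\bA$ is light with probability at most $6S_1$. For an independent copy $h'$ of $h$, Lemma~\ref{lem:LYM} now gives
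\[
\sigma\le\EE|h-h'|\le12nS_1+8\sum_{i<j}(j-i)m_im_j\le12n(S_1+S_2).
\]

For equal weights we have $S_1+S_2=D$. If $D\le n^{-20}$, then with probability $1-O(nD)$ the set $\bA$ has size $h_0$ and is not light. Hence $m_{h_0}\ge1/4$, and Lemma~\ref{lem:LYM} gives $\sum_{j\ne h_0}m_j\le4nD$. As $S_2\le D$, it follows that $m_{h_0}=1-O(nD)$.
\end{proof}

For $N\ge2$ we normalise the sizes of the families $\cF(i,\bar j)$ by setting
\[
z_{ij}=\frac{|\cF(i,\bar j)|}{\binom{n-2}{x-1}}=\frac{n(n-1)}{x(n-x)}\,\PP(i\in\bA,\ j\notin\bA).
\]

\begin{lemma}\label{lem:pairs}
If $N\ge2$, then
\[
\avg z_{ij}-1=\frac{y^2-\EE(h-n/2)^2}{x(n-x)}\ge\frac{D}{x(n-x)|\ell_n'(y^2)|}\ge\frac{D}{n^2}.
\]
If in addition $D\le n^{-20}$, then $x\ge1/2$ and $z_{ij}=1+O(n^2D)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The identity is double counting. The first inequality holds because $\ell_n$ is concave and $D=\EE\,\ell_n((h-n/2)^2)-\ell_n(y^2)$.

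Let $D\le n^{-20}$. Lemma~\ref{lem:defect} gives $N=(1+O(nD))\binom n{h_0}$. So $1\le h_0\le n-1$, $x\ge1/2$, and $x(n-x)=h_0(n-h_0)+O(n^2D)$. Thus both $|\cF(i,\bar j)|$ and $\binom{n-2}{x-1}=\frac{x(n-x)}{n(n-1)}N$ are equal to $(1+O(n^2D))\binom{n-2}{h_0-1}$.
\end{proof}

We come to the two main lemmas. The first finds an element that splits $\cF$ at least as evenly as it would split a layer of the same radius. Its proof bounds the average distance of $\cF$ from a set $K$. For $K=\emptyset$, a bound of this kind is due to Kleitman and Milner~\cite{KM}.

\begin{lemma}\label{lem:split}
If $N\ge2$ and $y\ge\sqrt n\log n$, then some $i\in[n]$ satisfies
\[
\min\{|\cF(i)|,|\cF(\bar i)|\}\ge\bigl(x+n^{-4}\min\{D,1\}\bigr)\frac Nn.
\]
\end{lemma}

\begin{proof}
Let $K$ be the set of elements lying in more than half of the members of $\cF$, and let $\rho(A)=|A\triangle K|$. Summing over $i$, we see that it suffices to prove
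\begin{equation}\label{eq:avgdist}
\EE\rho(\bA)\ge x+n^{-4}\min\{D,1\}.
\end{equation}
We do so for an arbitrary set $K$. By taking complements, we may assume that $\kappa=|K|\le n/2$.

If $K=\emptyset$, then~\eqref{eq:avgdist} follows from the concavity of $\log\binom nv$, whose slope at $x$ is positive and $O(\log n)$. If $x<1$, then $N\le n-1$ and hence $x\le1-n^{-2}$. This suffices because $\EE\rho(\bA)\ge1$: if $K\in\cF$, then all other members have $\rho\ge2$.

So let $\kappa\ge1$ and $k=\lfloor x\rfloor\ge1$. Put
\[
\lambda=\frac{k+1}{n-k},\qquad c=k+\frac1{1-\lambda},\qquad W=(c-k)\binom nk=(c-k-1)\binom n{k+1}.
\]
Then $W\ge N/n$. Also $(c-x)N\ge W$, since $(c-v)\binom nv$ is log-concave on $[k,k+1]$. Therefore~\eqref{eq:avgdist} follows once we show that
\begin{equation}\label{eq:T}
T:=\sum_{A\in\cF}(c-\rho(A))\le(1-n^{-3})W.
\end{equation}

Order $K$ and $[n]\setminus K$ at random. Let $A_{a,b}$ arise from $K$ by removing its first $a$ elements and adding the first $b$ elements of $[n]\setminus K$. As $\cF$ is an antichain, the pairs $(a,b)$ with $A_{a,b}\in\cF$ form a \emph{ladder}, by which we mean a sequence that increases strictly in both coordinates. By averaging, every real function $\Phi$ satisfies
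\begin{equation}\label{eq:ladder}
\sum_{A\in\cF}\Phi(\rho(A))\le\max_{\text{ladders }\mathcal L}\ \sum_{(a,b)\in\mathcal L}\Phi(a+b)\binom\kappa a\binom{n-\kappa}b.
\end{equation}
A ladder contains at most one pair with $a+b\in\{k,k+1\}$. Let $k_0$ be a large absolute constant.

First suppose that $k\le k_0$, and apply~\eqref{eq:ladder} with $\Phi(v)=c-v$. Pairs with $a+b\ge k+2$ contribute negatively, and pairs with $a+b<k$ contribute $O(W/n)$ in total. Consider the pair with $a+b=j\in\{k,k+1\}$, if there is one. If $a\ge1$, it contributes at most $W(1-\binom{n-\kappa}j/\binom nj)\le(1-3^{-j})W$. If $a=0$, it contributes at most $(1-1/n)W$, and the ladder has no pair with $a+b<k$. This proves~\eqref{eq:T}.

Now suppose that $k>k_0$. Let $P$ be the product measure $P(A)=\lambda^{\rho(A)}(1+\lambda)^{-n}$. Put $p=1-q=\lambda/(1+\lambda)=(k+1)/(n+1)$, and let $b_m$ be the largest point probability of $\Bin(m,p)$. Thus $b_n=\binom nk\lambda^k(1+\lambda)^{-n}$. Further, let $\varepsilon=(1-\lambda)^2$ and $\gamma=\min\{1,\kappa p\}$.

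The expression $(1-(1-\lambda)j)\lambda^{-j}$ equals $1$ for $j\in\{0,1\}$ and is at most $1-\varepsilon$ for all other integers $j$. With $\cF^*=\{A\in\cF:\rho(A)\in\{k,k+1\}\}$, this gives
\begin{equation}\label{eq:TP}
T\le\frac{W}{b_n}\bigl((1-\varepsilon)P(\cF)+\varepsilon P(\cF^*)\bigr).
\end{equation}
The point probabilities $P_m(j)$ of $\Bin(m,p)$ satisfy
\[
(m+1)P_m(j)=(m+1-j)P_{m+1}(j)+(j+1)P_{m+1}(j+1).
\]
Hence $(m+1)b_m\le(m+2)b_{m+1}$, and so $b_{n-\kappa}\le(1+2\kappa/n)b_n$. Note that $\kappa/n\le\kappa p/k$.

By Lemma~\ref{lem:LYM}, $P(\cF)$ is at most the largest $P$-measure of a layer. This is the largest point probability of an independent sum $\Bin(n-\kappa,p)+\Bin(\kappa,q)$, so it is at most $b_{n-\kappa}$. By Fourier inversion and Stirling's formula, it is also at most
\[
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-npq(1-\cos\theta)}\,d\theta=\frac{1+O(1/k)}{\sqrt{2\pi npq}}=(1+O(1/k))b_n.
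\]
Together these bounds give $P(\cF)\le(1+O(\gamma/k))b_n$.

By~\eqref{eq:ladder}, we have $P(\cF^*)\le b_\kappa b_{n-\kappa}\le b_\kappa(1+2\kappa/n)b_n$. If $\kappa p$ exceeds a suitable absolute constant, then $b_\kappa\le1/4$. Otherwise $\kappa/n=O(\gamma/k)$, while $b_\kappa\le\max\{1/2,e^{-\kappa p}\}\le1-\gamma/2$. In both cases $P(\cF^*)\le(1-\gamma/3)b_n$.

Finally, $\varepsilon k\ge k_0/4$ if $k\le n/4$, and $\varepsilon k\ge\frac14\log^2n$ otherwise. So~\eqref{eq:TP} yields $T\le(1-\varepsilon\gamma/4)W$. Since $\varepsilon,\gamma\ge1/n$, this proves~\eqref{eq:T}.
\end{proof}

The second main lemma treats antichains with a small gap. Define
\[
\zeta_{ij}(\cF)=\exp\Bigl(\frac2n\bigl(y^2-y(\cF(i,\bar j))^2\bigr)\Bigr),
\]
with $\zeta_{ij}(\cF)=0$ if $\cF(i,\bar j)$ is empty.

\begin{lemma}\label{lem:window}
If $y\le\sqrt n\log^4n$, then
\[
\avg(\zeta_{ij}-1)\ge\frac12\avg(\zeta_{ij}-1)^2,
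\]
and the inequality is strict unless $\cF$ is a layer.
\end{lemma}

\begin{proof}
For a layer all $\zeta_{ij}$ are equal to $1$, so assume that $D>0$. Let $M$ be the left side minus the right side. The notation $\tO$ hides fixed powers of $\log n$.

Write $z=z_{ij}$ and $\zeta=\zeta_{ij}$, and note that $0\le z\le5$. By~\eqref{eq:ell}, the number $\lambda=2/(n|\ell_{n-2}'(y^2)|)$ is $1+\tO(1/n)$. If $z\ge n^{-2}$, then a Taylor expansion of $\log z=\ell_{n-2}(y(\cF(i,\bar j))^2)-\ell_{n-2}(y^2)$ gives $\log\zeta=\lambda\log z+O(n^{-1}\log^2z)$. If $z<n^{-2}$, then $\zeta\le1/n$ by monotonicity. In both cases
\[
\zeta-1=\lambda(z-1)+\tO\bigl((z-1)^2/n\bigr).
\]
Lemma~\ref{lem:pairs} gives $(2-\tO(1/n))D/n\le\avg z-1=\tO(1/n)$. Writing $\Var z$ for the variance of $z_{ij}$ over all pairs, we obtain
\[
M\ge\bigl(2-\tO(1/n)\bigr)\frac Dn-\Bigl(\frac12+\tO(1/n)\Bigr)\Var z.
\]
If $D\le n^{-20}$, then $\Var z=O(n^4D^2)$ by Lemma~\ref{lem:pairs}, and so $M>0$. From now on let $D>n^{-20}$.

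Let $p_i=\PP(i\in\bA)$, and let $s_{ij}$ be the probability that $\bA$ contains exactly one of $i$ and $j$. Denote their averages by $\bar p$ and $\bar s$, and put
\[
R=\sum_i(p_i-\bar p)^2\qquad\text{and}\qquad V=\sum_{i\ne j}(s_{ij}-\bar s)^2.
\]
We have $\PP(i\in\bA,\,j\notin\bA)=(s_{ij}+p_i-p_j)/2$, and the symmetric and antisymmetric parts are orthogonal. Hence $\Var z=(8+\tO(1/n))R/n+O(V/n^2)$, and
\begin{equation}\label{eq:M}
\frac{nM}2\ge D-2R-\tO\Bigl(\frac{D+R+V}{n}\Bigr).
\end{equation}

To estimate $V$ and $R$ we use Lubell's random chain~\cite{Lu}. Let $\pi$ be a uniformly random ordering of $[n]$, and let $\pi_j$ be the set of its first $j$ elements. Put $\psi=\binom nj/N$ if $\pi_j\in\cF$ for some $j$, and $\psi=0$ if there is no such $j$. Then $\psi$ is a probability density with $\EE\psi\log\psi=D$. Under the \emph{tilted} law with density $\psi$, the member of $\cF$ on the chain is uniformly distributed, and we identify it with $\bA$. Given $\bA$, the ordering is uniform among those that begin with $\bA$. By~\eqref{eq:ell} we have $\psi\le\exp(O(\log^8n))$, and hence $D=\tO(1)$.

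Call $j$ \emph{central} if $|j-n/2|\le\sqrt n\log^5n$. Call an event \emph{negligible} if its probability is at most $\exp(-\log^2n)$ under both laws. It is negligible that the chain meets $\cF$ in a non-central layer, so $h_0$ is central and $\sigma=\tO(\sqrt n)$. Encode sets by their sign vectors $\epsilon\in\{-1,1\}^n$. Let $Q$ be a linear form in $\epsilon$, or a quadratic form without diagonal terms, and let $\|Q\|$ be the Euclidean norm of its coefficients. By the inequalities of Hoeffding and of Hanson and Wright~\cite{HW}, a uniform $\epsilon$ satisfies $|Q|>v\|Q\|$ with probability $O(e^{-cv})$, for an absolute $c>0$. Each central layer has measure at least $\exp(-O(\log^{10}n))$. It is therefore negligible that $|Q(\pi_j)|>\|Q\|\log^{12}n$ for some central $j$. Negligible events change the expectations below by less than $n^{-100}$. As $D>n^{-20}$, we may ignore them.

\begin{claim}\label{cl:V}
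We have $V=\tO(D+\sigma^2/n)$.
\end{claim}

\begin{proof}
Assume that $V>0$. Put $b_{ij}=(s_{ij}-\bar s)/\sqrt V$ and $Q=\sum_{i\ne j}b_{ij}\epsilon_i\epsilon_j$. Then $\EE Q(\bA)=-2\sqrt V$, and $Q$ has mean zero on every layer. By Pinsker's inequality,
\[
\EE\psi Q(\pi_{h_0})=\EE(\psi-1)Q(\pi_{h_0})=\tO(\EE|\psi-1|)=\tO(\sqrt D).
\]
Now walk along the chain from $\bA$ to $\pi_{h_0}$. A step that adds or removes $i$ changes $Q$ by $4|\sum_jb_{ij}\epsilon_j|=\tO(\|b_i\|)$, where $b_i$ is the $i$th row of $(b_{ij})$. Given $\bA$, the element $i$ is uniform in $\bA$ or in its complement, and $\sum_i\|b_i\|\le\sqrt n$. So each step changes $Q$ by $\tO(n^{-1/2})$ in expectation. Thus $\sqrt V=\tO(\sqrt D+\sigma/\sqrt n)$.
\end{proof}

The next two claims follow from Lemma~\ref{lem:defect} if $R=0$. Otherwise let $a_i=(p_i-\bar p)/\sqrt R$ and $a(X)=\sum_{i\in X}a_i$. Then $a$ is a unit vector with sum zero, and $\EE a(\bA)=\sqrt R$.

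\begin{claim}\label{cl:spread}
We have $R\le D$ and $D-2R\ge\sigma/(12n)-\tO(D/n)$.
\end{claim}

\begin{proof}
Let $w_i=e^{\theta a_i}$. Barber's version of Hoeffding's inequality~\cite[Theorem~3.1]{Ba}, applied to a uniformly random $j$-set, states that
\[
e_j(w)\le\binom nj\exp\Bigl(\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)\frac{\theta^2}8\Bigr)
\]
for all $j$ and $\theta$. So~\eqref{eq:S} gives $D-\theta\sqrt R+(1+\tO(1/n))\theta^2/8\ge\sigma/(12n)$. Take first $\theta=2\sqrt R$ and then $\theta=4\sqrt R$.
\end{proof}

\begin{claim}\label{cl:flat}
There is an absolute $c>0$ such that $D-2R\ge c\min\{D,1\}$ whenever $\sigma\le n^{0.1}D$.
\end{claim}

\begin{proof}
Put $\gamma=n^{-0.3}D$, so that every term $\tO(\sigma/\sqrt n)$ is at most $\gamma$. Let $B\sim\Bin(n,1/2)$ be independent of $\pi$, and let $Z=2a(\pi_B)$. Under the uniform law, $Z=\sum_ia_i\epsilon_i$ with independent uniform signs. Under the tilted law, the mean of $Z$ given $\bA$ is $2a(\bA)k(h)$, where
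\[
k(j)=\EE\min\Bigl\{\frac Bj,\frac{n-B}{n-j}\Bigr\}.
\]
For central $j$ we have $k(j)=1-\tO(n^{-1/2})$ and $k(j)-k(h_0)=O(|j-h_0|/n)$. Therefore $\EE\psi Z\ge2k(h_0)\sqrt R-\gamma$.

Let $\psi_0=\binom n{h_0}/N$. For central $h$ we have $|\log\psi-\log\psi_0|=\tO(|h-h_0|/\sqrt n)$. Since $(\psi-\psi_0)_+\le\psi|\log\psi-\log\psi_0|$, each of the numbers $\log\psi_0-D$, $\EE(\psi-\psi_0)_+$ and $\EE(\psi-\psi_0)_+|Z|$ is at most $\gamma$. So the density $\psi^*$ proportional to $\min\{\psi,\psi_0\}$ is bounded by $e^{D+3\gamma}$, and $m=\max\{0,\EE\psi^*Z\}$ satisfies
\begin{equation}\label{eq:Rm}
2k(h_0)\sqrt R\le m+2\gamma.
\end{equation}

We bound $m$ by a comparison argument that goes back to Eaton~\cite{Ea}. Let $\Phi(v)=(1+m(v-m)/3)_+^3$. As $\Phi''$ is convex, so is $s\mapsto\Phi(v+\sqrt s)+\Phi(v-\sqrt s)$ for every $v$. By Jensen's inequality, replacing the signs in $Z$ one at a time by standard normal variables does not decrease $\EE\Phi(Z)$. With $W$ standard normal, we get
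\[
1=\Phi(m)\le\EE\psi^*\Phi(Z)\le e^{D+3\gamma}\,\EE\Phi(W)=e^{D+3\gamma-m^2/2}\,\EE\bigl[e^{-mW}(1+mW/3)_+^3\bigr].
\]
The last integrand is at most $1$, and for $W\ge1$ it is at most $1-c'\min\{m^2,1\}$ with an absolute $c'>0$. Hence $D+3\gamma\ge m^2/2+c''\min\{m^2,1\}$ with an absolute $c''>0$. In particular $m^2=O(D)$, so~\eqref{eq:Rm} gives $2R\le m^2/2+\tO(\gamma)$. If $m^2\le D$, then $D-2R\ge D/2-\tO(\gamma)$. Otherwise $D-2R\ge c''\min\{D,1\}-\tO(\gamma)$. As $D=\tO(1)$, the claim follows.
\end{proof}

By Claims~\ref{cl:V} and~\ref{cl:spread}, the error term in~\eqref{eq:M} is $\tO(D/n+\sigma n^{-3/2})$. This is smaller than $D-2R$, by Claim~\ref{cl:spread} if $\sigma>n^{0.1}D$ and by Claim~\ref{cl:flat} otherwise. Thus $M>0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main},~\ref{thm:cross} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We fix a large $t$ and use induction on $n$. Asymptotic notation refers to $t\to\infty$. Call a pair of nonempty antichains on $n$ points \emph{admissible} if it is $(n-t)$-close. This forces $n\ge t$, so the results of Section~\ref{sec:tools} apply.

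We begin with the range $n\le t^2/\log^8t$, where we prove a stronger inequality. Put
\[
L=\frac{t}{\log^3t},\qquad\tau=\frac{\log^2t}{t},\qquad\eta=t^{-60},\qquad\varphi(\Delta)=\min\{\eta(\cosh(\tau\Delta)-1),\,4L\}.
\]
For an admissible pair on $n$ points, let
\[
U(\cF,\cG)=x(\cF)+x(\cG)-(n-t)-\varphi\bigl(x(\cF)-x(\cG)\bigr).
\]
We will show that $U\le0$. The Lipschitz constant of $\varphi$ is at most $\tau(4L+\eta)=o(1)$. So $U$ increases at rate at least $1/2$ in each of the two radii.

\begin{claim}\label{cl:step}
Let $(\cF,\cG)$ be admissible on $n\le t^2/\log^8t$ points, with $U(\cF,\cG)\ge0$ and $\max\{|\cF|,|\cG|\}\ge2$. Then there is an admissible pair $(\cF',\cG')$ on fewer points with $U(\cF',\cG')\ge U(\cF,\cG)$. If $\cF=\cG$ is not a layer, then the inequality can be made strict.
\end{claim}

\begin{proof}
Write $x=x(\cF)$, $x'=x(\cG)$ and $U=U(\cF,\cG)$, and assume that $\Delta=x-x'\ge0$.

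We first check that both radii are far from $n/2$. Let $B(a)=\sum_{j\le a}\binom nj$. Harper's theorem~\cite{Ha} states that if a family has at least $B(a)$ members, then at least $B(a+j)$ sets lie within distance $j$ of it. Since $\ell_n'\le-1/n$ and $e^{L^2/n}\ge n+1$, we have $|\cF|\ge B(a)$ for $a=\max\{0,\lfloor x-L\rfloor\}$. Likewise $|\cG|\ge B(a')$ for $a'=\max\{0,\lfloor x'-L\rfloor\}$. No complement of a member of $\cG$ lies within distance $t-1$ of $\cF$. Hence $B(a+t-1)+B(a')\le2^n$, that is, $a+a'\le n-t$. So $x+x'\le n-t+3L$, and $U\ge0$ gives $\varphi(\Delta)\le3L$. It follows that $\Delta=O(t/\log t)$ and $x'\le x\le n/2-t/4$.

Let $\delta$ and $g$ be as in Lemma~\ref{lem:convex}, and let $f(v)=\binom{n-1}v$. Put $s=\varphi'(\Delta)\ge0$ and $\omega=\tau(s+\eta)$. Then $\omega=o(\delta(s+\eta))$, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\varphi(\Delta+v)\le\varphi(\Delta)+sv+\omega\qquad\text{for }|v|\le1.
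\end{equation}

Apply Lemma~\ref{lem:split} to $\cF$ to get an element $i$. Let $\cF_0$ be the larger of $\cF(i)$ and $\cF(\bar i)$, and let $\cF_1$ be the other one. Let $\cG_0$ and $\cG_1$ be the corresponding parts of $\cG$. Both $(\cF_1,\cG_0)$ and $(\cF_0,\cG_1)$ are $(n-1-t)$-close. Write $|\cF_0|=f(x-\alpha)$. Then
\begin{equation}\label{eq:alpha}
n^{-6}\min\{D(\cF),1\}\le\alpha\le1/2.
\end{equation}
The lower bound holds by the choice of $i$, because $f(x)=(1-x/n)|\cF|$ and $(\log f)'=O(\log n)$. The upper bound follows from Lemma~\ref{lem:convex}.

Let $\beta$ be the least number in $[0,1]$ with $|\cG_0|\ge f(x'-\beta)$, and let $\beta=1$ if there is none. By Lemma~\ref{lem:convex}, we have $|\cF_1|\ge f(x-1+\alpha+g(\alpha))>0$. If $\beta>0$, then also $|\cG_1|\ge f(x'-1+\beta+g(\beta))>0$. If $\beta<1$, then $\cG_0$ is nonempty. With $v=1-\alpha-\beta$, inequality~\eqref{eq:taylor} now gives
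\begin{align}
U(\cF_1,\cG_0)-U&\ge\alpha-\beta+g(\alpha)/2+sv-\omega&&\text{if }\beta<1,\label{eq:first}\\
U(\cF_0,\cG_1)-U&\ge\beta-\alpha+g(\beta)/2-sv-\omega&&\text{if }\beta>0.\label{eq:second}
\end{align}

We may assume that neither move increases $U$. Then~\eqref{eq:second} shows that $\beta<3/4$. If $\beta>0$, adding the two inequalities gives $\delta(\alpha+\beta)/16\le2\omega$. If $\beta=0$, then~\eqref{eq:first} gives $\alpha\le\omega$. In either case $\alpha+\beta=o(s+\eta)$. Now~\eqref{eq:first} yields $s/2\le\beta+\omega=o(s+\eta)$. So $s=o(\eta)$ and $\alpha=o(\eta)$. Since $\eta\le n^{-30}$, we conclude from~\eqref{eq:alpha} that $D(\cF)\le n^{-20}$.

Suppose that $|\cG|=1$. Then $x'=0$ and $|\cG_0|=1$. We have $x(\cF_1)\ge x-1$, and $|x-1|\le x$ by Lemma~\ref{lem:pairs}. Hence $U(\cF_1,\cG_0)\ge U$, as required.

Suppose that $|\cG|\ge2$. We repeat the argument with the roles of $\cF$ and $\cG$ exchanged. This replaces $s$ by $-s$ in~\eqref{eq:first} and~\eqref{eq:second}, and we already know that $s=o(\eta)$. So either some move increases $U$, or again $\alpha=o(\eta)$ and $D(\cG)\le n^{-20}$.

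In the remaining case both families are very close to layers, and we remove two elements at once. Let $\xi_{ij}(\cF)=x(\cF(i,\bar j))-(x-1)$, and let $u$ be the derivative of $\log\binom{n-2}v$ at $v=x-1$. By~\eqref{eq:logder} we have $1/n\le u=O(\log n)$, and the second derivative is bounded near this point. Lemma~\ref{lem:pairs} shows that all the families $\cF(i,\bar j)$ are nonempty and that
\[
\xi_{ij}(\cF)=\frac{z_{ij}-1}{u}+O\bigl(n^7D(\cF)^2\bigr).
\]
Thus $\xi_{ij}(\cF)=O(n^3D(\cF))$ and $\avg\xi_{ij}(\cF)\ge n^{-3}D(\cF)$. The same holds for $\cG$. Put $D^*=D(\cF)+D(\cG)$ and choose $i\ne j$ with $\xi_{ij}(\cF)+\xi_{ji}(\cG)\ge n^{-3}D^*$. Since $|\varphi'|\le\eta$ on $[\Delta-1,\Delta+1]$,
\[
U\bigl(\cF(i,\bar j),\cG(j,\bar i)\bigr)-U\ge\bigl(n^{-3}-O(\eta n^3)\bigr)D^*.
\]
This is nonnegative, and it is positive unless both families are layers.
\end{proof}

If both families have a single member, then $U=t-n\le0$. So Claim~\ref{cl:step} and induction show that $U\le0$ for all admissible pairs in this range. Equivalently, $y(\cF)+y(\cG)\ge t-\varphi(\Delta)$, where $\Delta=|y(\cF)-y(\cG)|$.

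We have $\varphi(\Delta)\le\Delta^2/(2t)$. Indeed, $\varphi(\Delta)\le\eta t\Delta^2$ for $\Delta\le t/\log t$, and $4L\le\Delta^2/(2t)$ for larger $\Delta$. Therefore
\[
2\bigl(y(\cF)^2+y(\cG)^2\bigr)\ge(t-\varphi(\Delta))^2+\Delta^2\ge t^2.
\]
If equality holds with $\cF=\cG$ and $|\cF|\ge2$, then $U=0$, and Claim~\ref{cl:step} shows that $\cF$ is a layer.

Now let $n>t^2/\log^8t$, and let $(\cF,\cG)$ be admissible with $y(\cF)^2+y(\cG)^2\le t^2/2$. Both gaps are at most $t\le\sqrt n\log^4n$, so Lemma~\ref{lem:window} applies to both families. For all reals $\zeta,\zeta'$ we have
\[
\zeta\zeta'-1\ge(\zeta-1)-\tfrac12(\zeta-1)^2+(\zeta'-1)-\tfrac12(\zeta'-1)^2.
\]
Hence $\avg\zeta_{ij}(\cF)\zeta_{ji}(\cG)\ge1$. So for some $i\ne j$, the pair $(\cF(i,\bar j),\cG(j,\bar i))$ is admissible and
\[
y(\cF)^2+y(\cG)^2\ge y(\cF(i,\bar j))^2+y(\cG(j,\bar i))^2\ge t^2/2,
\]
where the last step is the induction hypothesis. By Lemma~\ref{lem:window}, the first inequality can be made strict unless both families are layers. This completes the induction.
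\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cross}]
Let $\cF$ and $\cG$ be nonempty $d$-close antichains, and put $t=n-d$. For Theorem~\ref{thm:main} we take $\cF=\cG$ and $d=2r$. The only layers of size $\binom nr$ are $[n]^{(r)}$ and $[n]^{(n-r)}$, so in the case of equality it suffices to show that $\cF$ is a layer.

Suppose first that $t\ge t_0$. Since $\ell_n$ is concave and decreasing, Theorem~\ref{thm:general} gives
\[
\log(|\cF||\cG|)=\ell_n(y(\cF)^2)+\ell_n(y(\cG)^2)\le2\ell_n(t^2/4)=2\log\binom n{d/2}.
\]
The same theorem covers the case of equality.

Now let $t<t_0$. For large $n$, the function $f(v)=\binom{n}{n/2-v}$ is strictly concave on $[0,t]$ by~\eqref{eq:ell}. It is also strictly decreasing on $[0,n/2]$. Hence $f(0)<2f(t/2)$. Moreover, $f(v)+f(v')\le2f(t/2)$ whenever $v,v'\in[0,n/2]$ and $v+v'\ge t$, with equality only for $v=v'=t/2$.

Order $[n]$ at random. Let $X=\binom n{|A|}$ if some initial segment $A$ lies in $\cF$, and let $X=0$ otherwise. Define $X'$ in the same way from a final segment $B\in\cG$. If both segments exist, then $|A\triangle B|=n-\bigl||A|+|B|-n\bigr|$, so
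\[
\bigl||A|-n/2\bigr|+\bigl||B|-n/2\bigr|\ge t.
\]
Thus $X+X'\le2f(t/2)$ always, and
\[
|\cF|+|\cG|=\EE(X+X')\le2\binom n{d/2}.
\]
This implies the bound on the product. If $\cF=\cG$ and equality holds, then $\binom n{|A|}=\binom n{d/2}=|\cF|$ for every $A\in\cF$. So $D(\cF)=0$, and $\cF$ is a layer by Lemma~\ref{lem:defect}.
\end{proof}

\end{document}
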